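\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Om}{\Omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\De}{\Delta}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\la}{\lambda}
\newcommand{\te}{\theta}
\newcommand{\si}{\sigma}
\newcommand{\ga}{\gamma}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ka}{\kappa}
\newcommand{\ve}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
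\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}

\begin{document}

\title[Time-invariant surfaces in convex conductors]{Time-invariant surfaces in three-dimensional \\ convex conductors with boundary values \\ of arbitrary sign}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the heat equation in a bounded convex domain of $\RR^3$, with zero initial values and time-independent Dirichlet values of arbitrary sign. When the boundary and the data are real-analytic, we find all the time-invariant level surfaces, including those that reach the boundary. Unless the domain is a ball, they are exactly the pieces of the planes about which the domain is symmetric and the data are odd. Thus one curved piece of invariant surface, however small, forces the domain to be a ball. For these domains and data, this solves a problem raised by Berti, Magnanini and Marini, who settled it in the plane. The statement is false in every dimension $N\ge4$.

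The proof has two parts. A minimax argument for the distance function shows that invariant surfaces at level zero are cones; this part does not need analytic data. The boundary layer along a curved cone then produces an infinite sequence of differential equations, which are incompatible unless the boundary is a sphere.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to classify the level surfaces of a caloric function that do not move in time, when the conductor is a convex body in space and its boundary temperature may change sign.

\subsection{Time-invariant surfaces}
Let $\Om\subset\RR^N$ be a bounded domain, let $f\in C(\pa\Om)$, and let $u$ be the bounded solution of
\begin{equation}
\label{heat}
u_t=\De u \ \mbox{ in } \Om\times(0,\infty),\quad u=0 \ \mbox{ on } \Om\times\{0\},\quad u=f \ \mbox{ on } \pa\Om\times(0,\infty).
\end{equation}
A surface $\Ga\subset\Om$ is \emph{time-invariant} if, for some function $c$ and some $0\le t_1<t_2$,
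\begin{equation}
\label{invariant}
u(x,t)=c(t) \ \mbox{ for } \ (x,t)\in\Ga\times(t_1,t_2).
\end{equation}
For us a \emph{surface} is a connected real-analytic submanifold of codimension one. It need not be closed and may be arbitrarily small. Its analyticity costs nothing, since a $C^1$ surface that satisfies \eqref{invariant} is analytic on a dense open subset.

The subject goes back to Klamkin \cite{Kl}. For $f\equiv1$, Alessandrini \cite{Al} proved that $\Om$ is a ball if all level surfaces are invariant. Magnanini and Sakaguchi \cite{MS} then showed that one invariant surface is enough, provided it bounds a subdomain compactly contained in $\Om$.

\subsection{Sign-changing boundary values}
Berti, Magnanini and Marini \cite{BMM1} extended Varadhan's formula \cite{Va} and the theorem of \cite{MS} to non-constant $f$. They observed that, if $f$ changes sign, invariant surfaces can reach $\pa\Om$ and cross each other, and they raised the problem of characterizing such surfaces.

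They return to this problem in \cite{BMM2}, assuming that $\cS=\{f\ne0\}$ is dense in $\pa\Om$. There they prove that a \emph{flat} invariant surface at level zero lies in a hyperplane about which $\Om$ is symmetric and $f$ is odd. For $N=2$ they show that flatness is automatic, which leads to a classification in simply connected plane domains.

In space, flatness is not automatic. If $\Om$ is the unit ball and $f$ is a spherical harmonic, then $u=\varphi(|x|,t)\,f(x/|x|)$, and the cone over the nodal set of $f$ is invariant. The question is whether there are other curved examples.

\subsection{Rigidity results in space}
For convex analytic conductors and analytic data there are none.

\begin{thm}[Classification of invariant surfaces]
\label{thm:main}
Let $\Om\subset\RR^3$ be a bounded convex domain with real-analytic boundary, and let $f\not\equiv0$ be real-analytic on $\pa\Om$. A surface $\Ga\subset\Om$ is time-invariant for the solution of \eqref{heat} if and only if one of the following holds.
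\begin{enumerate}[(i)]
\item $\Ga$ lies in a plane with respect to which $\Om$ is symmetric and $f$ is odd.
\item $\Om$ is a ball, $f$ is constant, and $\Ga$ lies in a concentric sphere.
\item $\Om$ is a ball $B_R(p)$ and $\Ga$ lies in the cone
$$
\{p+r\omega:\ r\ge0,\ \omega\in\Sp^2,\ f_l(\omega)=0 \mbox{ for all } l\ge 0\},
$$
where $f(p+R\omega)=\sum_l f_l(\omega)$ is the expansion in spherical harmonics.
\end{enumerate}
In particular, if a non-planar time-invariant surface exists, then $\Om$ is a ball.
\end{thm}

The shape of $\Ga$ can be determined under much weaker regularity assumptions.

\begin{thm}[Spheres or harmonic cones]
\label{thm:cone}
Let $\Om\subset\RR^3$ be a bounded convex domain whose boundary is of class $C^2$ and contains no segment. Let $f\in C(\pa\Om)$, with $\cS$ dense in $\pa\Om$, and let \eqref{invariant} hold for a surface $\Ga$.
\begin{enumerate}[(i)]
\item If $c\not\equiv0$, then $f$ is constant, $\Om$ is a ball, and $\Ga$ lies in a concentric sphere.
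\item If $c\equiv0$, there are a point $p\in\Om$ and a homogeneous harmonic polynomial $H\not\equiv0$ such that $H(x-p)=0$ on $\Ga$. Moreover, $u$ vanishes at all times on each chord of $\Om$ through $p$ and another point of $\Ga$.
\end{enumerate}
\end{thm}

The last assertion of Theorem \ref{thm:main} fails in every dimension $N\ge4$, even for small polynomial perturbations of a ball (Example \ref{ex:four}). In $\RR^3$, both theorems fail for spherical shells (Example \ref{ex:shell}). Two questions are not settled here: whether convexity can be replaced by connectedness of $\pa\Om$, and whether Theorem \ref{thm:main} holds under the hypotheses of Theorem \ref{thm:cone}.

\subsection{On the proofs}
Theorem \ref{thm:cone} is proved in Section \ref{sec:cones}. Its outline comes from the study of stationary zeros for the Cauchy problem in $\RR^N$, begun by Agranovsky and Quinto \cite{AQ}. For sources with convex support, the stationary surfaces are ruled (Ambartsoumian and Kuchment \cite{AK}), and Agranovsky \cite{Ag} showed that real-analytically ruled ones in $\RR^3$ are unions of cones, by examining an extremal pair of rulings. Those arguments use algebraicity and free wave propagation, neither of which is available for \eqref{heat}. We obtain the rulings from the Varadhan formula of \cite{BMM1}, as \cite{BMM2} does for plane curves. We then select a ruling by a minimax principle for the distance to $\pa\Om$.

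The main step, in Section \ref{sec:ball}, is to pass from a curved cone to the ball. Example \ref{ex:four} shows that the argument must be sensitive to the dimension. The boundary is tangent to a sphere along a closed curve $\si$. If the contact has finite order, we rescale the full boundary-layer expansion and show that its moments solve an infinite system of differential equations along $\si$. The first two equations cannot both hold near a complex pole of the curvature of $\si$. Hence $\si$ is a circle, and then the first moment must change sign after one turn, which is absurd. This avoids the delicate question of how many spherical harmonics can share a nodal curve (see \cite{BR,MW}).

Section \ref{sec:conclusion} contains the proof of Theorem \ref{thm:main} and the examples. The results quoted from the literature are stated in Appendix \ref{app}.

\section{General assumptions and notations}
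\label{sec:notations}

In Sections \ref{sec:notations}--\ref{sec:ball}, $\Om$ and $f$ are as in Theorem \ref{thm:cone}. This covers the setting of Theorem \ref{thm:main}, because a compact analytic surface contains no segment, and an analytic $f\not\equiv0$ has a nowhere dense zero set.

\subsection{The distance $d$}
Let $d$ be the distance to $\pa\Om$ and $\nu$ the interior unit normal. A \emph{shortest segment} joins a point of $\Om$ to one of its nearest boundary points. We set
$$
K(x)=\{(x-q)/d(x):\ q\in\pa\Om,\ |x-q|=d(x)\}\subset\Sp^2,\quad x\in\Om.
$$
The map $K$ has closed graph. By convexity, $d$ is concave and
\begin{equation}
\label{supergradient}
d(y)\le d(x)+v\cdot(y-x) \ \mbox{ for } \ x,y\in\Om,\ v\in K(x).
\end{equation}

The function $d$ is not constant on any segment $[x,y]\subset\Om$. Indeed, if $d=r$ there and $v\in K(\frac{x+y}2)$, then the segment $[x-rv,y-rv]\subset\ol\Om$ has its midpoint on $\pa\Om$, and so lies in $\pa\Om$. Hence $d$ has exactly one maximum point $x^*$ in $\Om$, and exactly one on each chord.

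We fix $\delta>0$ so small that $(q,s)\mapsto q+s\nu(q)$ is a diffeomorphism of $\pa\Om\times(0,2\delta)$ onto $\{0<d<2\delta\}$. The set $\{x\in\Om:d(x)<\delta\}$ is called the \emph{collar}.

\subsection{The functions $U_\la$ and the set $Z$}
Since $u$ is analytic in $t>0$, we may assume that $(t_1,t_2)=(0,\infty)$ in \eqref{invariant}. For $\la>0$, the function
$$
U_\la(x)=\la^2\int_0^\infty e^{-\la^2t}u(x,t)\,dt
$$
solves $\De U_\la=\la^2U_\la$ in $\Om$, with $U_\la=f$ on $\pa\Om$. We write $U_0=h$ for the harmonic extension of $f$, which is the limit of $u$ as $t\to\infty$. By the injectivity of the Laplace transform,
$$
Z=\{x\in\Om:u(x,t)=0\mbox{ for all }t>0\}=\{x\in\Om:U_\la(x)=0\mbox{ for all }\la\ge0\}.
$$
If $Z\ne\varnothing$, then $f$ changes sign, by the strong maximum principle.

The functions $U_\la(x)\cos\la x_4$ are harmonic in $\Om\times\RR$. Therefore all the $U_\la$ extend holomorphically to one complex neighborhood $\widetilde\Om$ of $\Om$. Their common zeros form a complex analytic set $\widetilde Z$ of dimension at most two.

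A surface contained in $Z$ is called a \emph{sheet}. Each sheet lies in a two-dimensional irreducible component $V$ of $\widetilde Z$. We shall use the \emph{identity principle}: a holomorphic function on $\widetilde\Om$ that vanishes on some sheet contained in $V$ vanishes on $V$. In particular, if one sheet in $V$ is planar, then $V$ lies in a plane.

\begin{lem}
\label{lem:reach}
Let $E$ be a two-dimensional real-analytic subset of $\Om$ and let $\eta>0$. Either $E\cap\{d<\eta\}$ contains a surface, or there is a domain $D\ne\varnothing$ with $\ol D\subset\Om$ and $\pa D\subset E$.
\end{lem}

\begin{proof}
Triangulate $E$. By Lemma \ref{lem:classical} (i), the sum of the triangles is a non-zero cycle modulo $2$. If the first alternative fails, this cycle has compact support. By Alexander duality, the complement of its support in $\RR^3$ has a bounded component $D$. Since $\Om$ is convex, $\ol D\subset\Om$.
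\end{proof}

\section{Invariant surfaces at level zero are cones}
\label{sec:cones}

\subsection{Two consequences of Varadhan's formula}

\begin{lem}[Shortest segments do not cross sheets]
\label{lem:crossing}
If an interior point $x$ of a shortest segment lies on a sheet $S$, then the segment is tangent to $S$ at $x$.
\end{lem}

\begin{proof}
Let $q\in\pa\Om$ be the endpoint of the segment. Since $x$ is an interior point, $q$ is its only nearest point, and the principal curvatures at $q$ are less than $1/d(x)$. By the inverse function theorem, every $x'$ near $x$ has a unique nearest point $\pi(x')$, and $\pi$ is a $C^1$ submersion whose kernel at $x$ is spanned by $\nu(q)$.

If the segment were transversal to $S$, then $\pi$ would map a piece of $S$ onto an open subset of $\pa\Om$. Hence $f(\pi(x'))\ne0$ for some $x'\in S$. The distances from $x'$ to $\{f>0\}$ and to $\{f<0\}$ are then different, and Lemma \ref{lem:varadhan} gives $u(x',t)\ne0$ for small $t$. This contradicts $x'\in Z$.
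\end{proof}

In particular, $\na d$ is tangent to every sheet in the collar, so that such a sheet is ruled by normals to $\pa\Om$. The next lemma also applies where $d$ is not differentiable.

\begin{lem}[Ascent along a sheet]
\label{lem:ascent}
Let $S$ be a sheet and let $x\in S$, $x\ne x^*$. There is a vector $w$, tangent to $S$ at $x$, such that $v\cdot w>0$ for all $v\in K(x)$.
\end{lem}

\begin{proof}
Let $w$ be the point of least norm in the convex hull of $K(x)$. By \eqref{supergradient}, $w\ne0$. We have $v\cdot w\ge|w|^2$ on $K(x)$, and $w$ is a convex combination of points of $K(x)$ at which equality holds. It remains to show that $w$ is tangent to $S$.

Suppose that $w\cdot n>0$ for a normal $n$ to $S$ at $x$. Then some $v_0\in K(x)$ satisfies $v_0\cdot w=|w|^2$ and $v_0\cdot n>0$. Set $w'=w-\eta v_0$, with $\eta>0$ so small that $w'\cdot n>0$. Since $K(x)$ consists of unit vectors, $v_0$ is the only minimum point of $v\cdot w'$ on $K(x)$.

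For small $t>0$, pick $v_t\in K(x+tw')$. Applying \eqref{supergradient} at $x$ and at $x+tw'$ gives $v_t\cdot w'\le v_0\cdot w'$. Hence $v_t\to v_0$ as $t\to0^+$. The point $x+tw'$ lies on the side of $S$ into which $n$ points, and the shortest segment that leaves it in the direction $-v_t$ crosses $S$ transversally after a length $O(t)$. This contradicts Lemma \ref{lem:crossing}.
\end{proof}

\subsection{Closed families of normals}
We call an analytic one-parameter family of lines $L_\te$ \emph{primitive} if its extension to complex $\te$ is locally injective. A family is parametrized by a map $X(\te,s)$, analytic and affine in $s$, such that $X(\te,\RR)=L_\te$.

\begin{lem}[Singular points are vertices]
\label{lem:immersion}
Let $L_\te$, for $\te$ near $0$, be a primitive family of lines, not contained in a plane, whose chords lie in $Z$. Let $x_0\in L_0\cap\Om$. Either all the lines pass through $x_0$, or $X$ is an immersion at the point $(0,s_0)$ corresponding to $x_0$.
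\end{lem}

\begin{proof}
Take $x_0$ as the origin and $L_0$ as the $x_1$-axis. We can write
$$
X(\te,s)=\bigl(s,\,a(\te)+s\,e(\te)\bigr),\qquad a(\te),\,e(\te)\in\RR^2,\quad a(0)=e(0)=0.
$$
Assume that $a\not\equiv0$. After a rotation, $a(\te)=(a_0\te^r,0)+O(\te^{r+1})$ with $a_0\ne0$. We must prove that $r=1$.

For small $(x_1,x_2)\in\CC^2$, the equation $X_2(\te,x_1)=x_2$ has $r$ small roots $\te_1,\dots,\te_r$, which are generically distinct and satisfy $|\te_m|^r=O(|x_1|+|x_2|)$. The numbers $z_m=X_3(\te_m,x_1)$ therefore satisfy
\begin{equation}
\label{zm}
z_m=o(|x_1|+|x_2|),\qquad h(x_1,x_2,z_m)=0.
\end{equation}

We claim that the $z_m$ are generically distinct. Otherwise, say, $z_1\equiv z_2$ on an open set, and the distinct lines $L_{\te_1}$, $L_{\te_2}$ meet at $(x_1,x_2,z_1)$. The two lines determine this point, so the holomorphic map $(x_1,x_2)\mapsto(\te_1,\te_2)$ is injective, hence open. It follows that
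$$
\det\bigl(a(\te)-a(\te'),\,e(\te)-e(\te')\bigr)\equiv0,
$$
that is, any two lines of the family are coplanar. By Lemma \ref{lem:classical} (ii), all the lines pass through one point of projective space. This is impossible, since the intersection point $(x_1,x_2,z_1)$ varies.

By the claim and Weierstrass division, the holomorphic function $\prod_m(x_3-z_m)$ divides $h$ near $0$. By \eqref{zm}, its lowest homogeneous term is $x_3^r$. Thus $x_3^r$ divides the lowest homogeneous term of $h$, a non-zero harmonic polynomial. Such a polynomial cannot vanish on a plane together with its gradient, so $r=1$.
\end{proof}

\begin{lem}[The rulings close up]
\label{lem:closed}
Let $V$ be an irreducible component of $\widetilde Z$ that contains a non-planar sheet. There is a periodic primitive family of oriented lines $L_\te$, $\te\in\RR$, each of which is an interior normal to $\pa\Om$ and has its chord in $V$.
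\end{lem}

\begin{proof}
Apply Lemma \ref{lem:reach} to $V\cap\Om$. Its second alternative would give $h\equiv0$. Hence $V$ contains a sheet $S$ in the collar. No sheet in $V$ is planar.

Let $\cG$ be the manifold of oriented lines that meet $\Om$, and let $\cN\subset\cG$ be the compact set of interior normals. Let $\cC\subset\cG$ consist of the lines whose chord lies in $V$. It is a closed analytic subset, being locally defined by the vanishing of the Taylor coefficients, along the line, of the equations of $V$. By Lemma \ref{lem:classical} (iv), $\dim\cC\le1$. By Lemma \ref{lem:crossing}, the normals through the points of $S$ belong to $\cC$, so $\cC\cap\cN$ contains an arc.

The Puiseux parametrizations of the real branches of $\cC$ fit together into a proper analytic map $\te\mapsto L_\te$ from a one-dimensional manifold without boundary to $\cG$ (the normalization). This family is primitive. Choose a component $T$ of that manifold on which $T'=\{\te\in T:L_\te\in\cN\}$ is not empty. The set $T'$ is closed, and we show that it is open.

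Let $\te_0\in T'$. Choose $x_0\in L_{\te_0}$ in the collar, near the foot of this normal, and not common to all the nearby lines. By Lemma \ref{lem:immersion}, these lines sweep out a sheet $S_0\subset V$ through $x_0$. The directions of the $L_\te$ and of $\na d$ form two continuous fields of straight lines on $S_0$, which agree at $x_0$. If they differed somewhere, $S_0$ would lie on a doubly ruled quadric, by Lemma \ref{lem:classical} (iii). But the two rulings of such a quadric are distinct at every point, so continuous fields of rulings that agree at one point of $S_0$ agree everywhere. Hence the two fields coincide, and $L_\te\in\cN$ for $\te$ near $\te_0$.

Thus $T'=T$. Since $\cN$ is compact and the map is proper, $T$ is a circle.
\end{proof}

\begin{prop}[The rulings are concurrent]
\label{prop:vertex}
The lines $L_\te$ of Lemma \ref{lem:closed} have a common point in $\Om$.
\end{prop}

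\begin{proof}
Let $x(\te)$ be the maximum point of $d$ on the chord $L_\te\cap\Om$. Being unique, it depends continuously on $\te$. Let $\te_0$ \emph{minimize} the periodic function $d(x(\te))$, and set $x_0=x(\te_0)$. If $x_0=x^*$, then $x(\te)=x^*$ for all $\te$, and we are done.

Suppose that $x_0\ne x^*$ and that $x_0$ is not a common point. By Lemma \ref{lem:immersion}, $X$ parametrizes a sheet near $x_0$. Lemma \ref{lem:ascent} gives constants $\al,\be$ such that the field $w=\al X_\te+\be X_s$ satisfies $v\cdot w(x_0)>0$ on $K(x_0)$. This is an open condition, so we may assume that $\al\ne0$. Since $K$ has closed graph, $v\cdot w(y)$ has a positive lower bound for $y$ on the sheet near $x_0$ and $v\in K(y)$. By \eqref{supergradient}, $d$ increases strictly along the integral curves of $w$ near $x_0$.

For small $t>0$, the integral curve that starts at $x(\te_0-\al t)$ stays near $x_0$ and reaches $L_{\te_0}$ at time $t$. Hence $d(x(\te_0-\al t))<d(x(\te_0))$, against the choice of $\te_0$.
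\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cone}]
(i) The analytic set $E=\{x\in\Om:u(x,\cdot)=c\}$ is compact. Indeed, if it accumulated at $q\in\pa\Om$, we would have $c\equiv f(q)$, and $f(q)=c(0^+)=0$. Since $E\supset\Ga$, it has dimension two. Lemma \ref{lem:reach} gives a domain $D$ with $\ol D\subset\Om$ and $\pa D\subset E$. As in \cite{BMM1}, $h$ is constant on $\pa D$, hence in $\Om$, and $f$ is a non-zero constant.

By Lemma \ref{lem:varadhan}, $d$ equals a constant $r$ on $E$. By concavity $d\ge r$ in $D$, and so $d>r$ in $D$, because $d$ has no local minimum. The connected set $\{d>r\}$ does not meet $\pa D$, so $D=\{d>r\}$. Thus $D$ is convex, Theorem \ref{thm:MS} shows that $\Om$ is a ball, and $\Ga\subset\{d=r\}$.

(ii) The planar case is immediate. Otherwise, let $V$ be the component of $\widetilde Z$ that contains $\Ga$, and let $p$ be the point given by Proposition \ref{prop:vertex}. Each homogeneous term of the Taylor series of $U_\la$ at $p$ vanishes on the lines $L_\te$. By the identity principle it vanishes on $V$, and so on $\Ga$. Hence $U_\la$ vanishes on every chord through $p$ and another point of $\Ga$. We take for $H$ the lowest homogeneous term of $h$ at $p$.
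\end{proof}

\section{A curved cone forces spherical symmetry}
\label{sec:ball}

In this section $\pa\Om$ and $f$ are real-analytic.

\begin{prop}
\label{prop:ball}
Let $0\in\Om$, and let $\si:\RR\to\Sp^2$ be a periodic analytic curve, parametrized by arc length, which is not a great circle. Suppose that each ray $\RR_+\si(\te)$ meets $\pa\Om$ orthogonally and that its intersection with $\Om$ lies in $Z$. Then $\Om$ is a ball centered at $0$.
\end{prop}

By orthogonality, the rays meet $\pa\Om$ at a constant distance $R$ from the origin, and $\pa\Om$ is tangent to $\pa B_R$ along $R\si$. We assume throughout the section that $\Om\ne B_R$, and we seek a contradiction.

\subsection{The boundary layer}
We extend $d$ across $\pa\Om$ as the signed distance, which is analytic near $\pa\Om$. There we define analytic functions $A_m$ by $A_{-1}=0$ and
$$
2\,\na d\cdot\na A_m+(\De d)\,A_m=\De A_{m-1},\qquad A_0=f,\ \ A_m=0\ \ (m\ge1) \ \mbox{ on } \pa\Om.
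$$
Consider the formal series
$$
\cU=e^{-\la d}\sum_{m\ge0}\la^{-m}A_m,
$$
and the spherical Laplacian $\De_\Sp=\sum_{m<n}(x_m\pa_n-x_n\pa_m)^2$. For each $n$, $e^{\la d}\De_\Sp^n\,\cU$ is a formal Laurent series in $1/\la$.

\begin{lem}
\label{lem:layer}
For every $n\ge0$, all the coefficients of $e^{\la d}\De_\Sp^n\,\cU$ vanish on $R\si$.
\end{lem}

\begin{proof}
For $\la>0$ and small $r$, we have
\begin{equation}
\label{bessel}
U_\la(r\omega)=\sum_{l\ge0}i_l(\la r)\,Y_{l,\la}(\omega).
\end{equation}
Here $Y_{l,\la}$ is a spherical harmonic of degree $l$, and the modified spherical Bessel function $i_l$ has a zero of order exactly $l$ at $0$. By induction on $l$, every $Y_{l,\la}$ vanishes on $\si$. Hence $\De_\Sp^nU_\la=0$ on the rays near $0$ and, by analyticity, on their whole intersection with $\Om$.

It remains to check that $\cU$ is the asymptotic expansion of $U_\la$. The remainder $E=U_\la-e^{-\la d}\sum_{m\le M}\la^{-m}A_m$ vanishes on $\pa\Om$, and in the collar it satisfies
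$$
(\De-\la^2)E=-\la^{-M}e^{-\la d}\De A_M.
$$
The mean value formula gives $|U_\la|\le\|f\|_\infty\,\la d/\sinh(\la d)$, so that $E=O(\la e^{-\la\delta})$ on $\{d=\delta\}$. If $C_0$ is large, then $(\De-\la^2)e^{-(\la-C_0)d}\le-e^{-(\la-C_0)d}$ for all large $\la$. By comparison,
$$
|E|\le C\la^{-M}e^{-(\la-C_0)d}+C\la e^{-\la\delta}.
$$
Interior estimates on balls of radius $1/\la$ then give $\na^rE=O(\la^{r-M}e^{-\la d})$ at each point of the collar. As $M$ is arbitrary, the coefficients in question vanish on the rays inside the collar, and on $R\si$ by continuity.
\end{proof}

We use coordinates $(\te,\rho)$ on $\Sp^2$, where $\rho$ is the signed distance from $\si$. If $k(\te)$ is the geodesic curvature of $\si$, the metric is $d\rho^2+J^2d\te^2$, with $J=\cos\rho-k\sin\rho$. We write $\pa$, or a prime, for $\pa/\pa\te$. Since $J^2+J_\rho^2=1+k^2$, we find that
$$
J^{1/2}\,\De_\Sp\,J^{-1/2}=\pa_\rho^2+B(\rho)+\tfrac14,
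$$
where
\begin{equation}
\label{B}
B(\rho)=\pa\,J^{-2}\,\pa+\frac{k''\sin\rho}{2J^3}+\frac{5\,k'^2\sin^2\rho}{4J^4}+\frac{1+k^2}{4J^2}.
\end{equation}

We now restrict $d$ and the $A_m$ to $\pa B_R$, near $R\si$, and regard them as functions of $(\te,\rho)$. Since $\Om\ne B_R$ and $f\not\equiv0$, analyticity gives
\begin{equation}
\label{orders}
d=\ga(\te)\,\rho^j+O(\rho^{j+1}),\qquad A_0=b(\te)\,\rho^\ell+O(\rho^{\ell+1}),
\end{equation}
with $j\ge2$, $\ell\ge0$, and analytic functions $\ga\not\equiv0$, $b\not\equiv0$ on $\RR$. Moreover,
\begin{equation}
\label{Am}
A_m=O\bigl(\rho^{\,j+\max(\ell-2m,0)}\bigr) \ \mbox{ for } \ m\ge1.
\end{equation}
Indeed, by induction, $A_m(q+s\nu(q))=(D_m(s)f)(q)$, where $D_m(s)$ is a differential operator on $\pa\Om$ of order at most $2m$. Also, $D_0(s)$ is a positive factor and $D_m(0)=0$ for $m\ge1$. The normal projection of $\pa B_R$ to $\pa\Om$ is a local diffeomorphism that fixes $R\si$. Hence $f$ vanishes to order $\ell$ on $R\si$, and \eqref{Am} follows.

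Fix a maximal open interval $I$ on which $\ga\ne0$. Let $\cP$ be the space of functions $P(\te,y)\,e^{-|\ga(\te)|y^j}$, where $P$ is a polynomial in $y$ with coefficients analytic on $I$. In the formal series $J^{1/2}\cU$ we substitute
$$
\rho=\ve y,\qquad \la=(\operatorname{sign}\ga)\,\ve^{-j},
$$
and we expand in powers of $\ve$. A negative sign does no harm, because Lemma \ref{lem:layer} is a statement about coefficients. By \eqref{Am}, for $m\ge1$ the order of $\la^{-m}A_m$ in $\ve$ exceeds both $\ell$ and $jm$. We therefore obtain a formal power series
\begin{equation}
\label{F}
F=\sum_{w\ge\ell}\ve^wF_w,\qquad F_w\in\cP,\qquad F_\ell=b\,y^\ell e^{-|\ga|y^j}.
\end{equation}
The substitution respects products, derivatives and evaluation at $\rho=0$. Thus Lemma \ref{lem:layer} becomes
\begin{equation}
\label{AnF}
(\cA^nF)\big|_{y=0}=0 \ \mbox{ for all } n\ge0,\qquad\mbox{where } \ \cA=\pa_y^2+\ve^2B(\ve y).
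\end{equation}
At the lowest order in $\ve$, this says that $F_\ell$ is odd in $y$. Hence \emph{$\ell$ is odd and $j$ is even}. In particular, the functions in $\cP$ decay faster than any exponential as $y\to\pm\infty$.

\subsection{Differential equations for the moments}
As in the usual WKB method, we define differential operators $N_n(\rho)$ in $\te$ by the Riccati recursion
\begin{equation}
\label{riccati}
2N_1=B,\qquad 2N_{n+1}=\pa_\rho N_n+\sum_{r=1}^{n-1}N_rN_{n-r}.
\end{equation}

\begin{lem}[Moment conditions]
\label{lem:moments}
For every $n\ge0$, there are analytic functions $\be_0,\dots,\be_n$ on $I$, with $\be_n=b\,|\ga|^{-(\ell+2n+2)/j}$, such that
\begin{equation}
\label{moments}
\sum_{r=0}^nN_{2m+2r}(0)\,\be_r=0 \ \mbox{ for all } \ m\ge1.
\end{equation}
\end{lem}

\begin{proof}
(i) Define operators $T_r(\rho)$ by $T_0=1$ and
$$
2\,\pa_\rho T_{r+1}=\pa_\rho^2T_r+T_rB,\qquad T_{r+1}(0)=0.
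$$
The formal series $\Psi(\rho,\mu)=e^{-\mu\rho}\sum_r\mu^{-r}T_r(\rho)$ satisfies
\begin{equation}
\label{Psi}
\pa_\rho^2\Psi=\Psi\,(\mu^2-B),\qquad \Psi(0,\mu)=1.
\end{equation}
The series $\mathbf N=\Psi^{-1}\pa_\rho\Psi$ solves $\pa_\rho\mathbf N+\mathbf N^2=\mu^2-B$. Hence $\mathbf N=-\mu+\sum_{r\ge1}N_r\mu^{-r}$, with $N_r$ as in \eqref{riccati}.

(ii) For $G\in\cP[[\ve]]$ and $\xi\in\CC\setminus\{0\}$, set
$$
\cR_\xi G=\int_0^\infty\Psi(\ve y,\xi/\ve)\,G\,dy+\int_{-\infty}^0\Psi(\ve y,-\xi/\ve)\,G\,dy.
$$
This is a formal power series in $\ve$. Each of its coefficients is a finite sum
\begin{equation}
\label{laplace}
\sum_{r\ge0}\xi^{-r}\int_0^\infty e^{-\xi y}g_r(\te,y)\,dy,\qquad g_r\in\cP,
\end{equation}
which is holomorphic for $\xi\ne0$ and bounded as $\xi\to+\infty$. We integrate by parts twice and use \eqref{Psi}. The two boundary terms that contain $\pa_yG$ cancel, and we get
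$$
\cR_\xi(\cA G)=\xi^2\,\cR_\xi G \ \mbox{ whenever } \ G|_{y=0}=0.
$$
By \eqref{AnF}, $\cR_\xi F=\xi^{-2m}\cR_\xi(\cA^mF)$ for all $m$. So each coefficient of $\cR_\xi F$ decays faster than any power as $\xi\to+\infty$.

For fixed $\te$, the sum \eqref{laplace} is the Laplace transform of a sum of iterated primitives of the $g_r$. This is an entire function of $y$ with polynomial growth on $\RR_+$. For a coefficient of $\cR_\xi F$, Watson's lemma shows that its Taylor series at $0$ vanishes, so it is zero. Therefore $\cR_\xi F=0$ for $\xi>0$, and then for all $\xi\ne0$. Adding $\cR_\xi F$ and $\cR_{-\xi}F$, we obtain
\begin{equation}
\label{even}
\int_\RR \Phi(\ve y,\xi/\ve)\,F\,dy=0,\qquad\mbox{where } \ 2\,\Phi(\rho,\mu)=\Psi(\rho,\mu)+\Psi(\rho,-\mu).
\end{equation}

(iii) The series $\Phi$ satisfies \eqref{Psi}, and
$$
\pa_\rho\Phi(0,\mu)=\Lambda(\mu):=\sum_{m\ge1}N_{2m}(0)\,\mu^{-2m}.
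$$
Differentiating the equation repeatedly gives $\pa_\rho^r\Phi(0,\mu)=P_r+\Lambda\,Q_r$. Here $P_r$ and $Q_r$ are polynomials in $\mu^2$ with operator coefficients, $Q_r$ has degree at most $r-1$ in $\mu$, and $Q_{2n+1}$ has leading term $\mu^{2n}$.

Expand \eqref{even} in powers of $\ve$ and $\xi$, and write $\xi=\ve\mu$. The terms that contain exactly the power $\ve^{\ell+2n+1}$ give
$$
\sum_{r=0}^{2n+1}(P_r+\Lambda\,Q_r)\,M_r=0,\qquad M_r=\frac1{r!}\int_\RR y^rF_{\ell+2n+1-r}\,dy.
$$
The sum $\sum_rQ_rM_r$ is a polynomial of degree $n$ in $\mu^2$, with leading coefficient $M_{2n+1}$. By \eqref{F}, and because $\ell$ is odd,
$$
M_{2n+1}=C_n\,b\,|\ga|^{-(\ell+2n+2)/j},\qquad C_n>0.
$$
Write this polynomial as $C_n\sum_{r=0}^n\be_r\mu^{2r}$. Since the $P_r$ contain no negative powers of $\mu$, the coefficient of $\mu^{-2m}$ gives \eqref{moments}.
\end{proof}

\subsection{The curve $\si$ is a circle}
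From \eqref{riccati} we compute
$$
4N_2=\pa_\rho B,\qquad 8N_3=\pa_\rho^2B+B^2,\qquad 16N_4=\pa_\rho^3B+2\,\pa_\rho(B^2).
$$
Set $B_r=\pa_\rho^rB(0)$. By Lemma \ref{lem:moments} with $n=0$, the function $\be=b\,|\ga|^{-(\ell+2)/j}\not\equiv0$ satisfies
\begin{equation}
\label{two}
B_1\be=0,\qquad (B_3+2B_1B_0)\,\be=0.
\end{equation}
Explicitly, \eqref{B} gives
\begin{align*}
B_0&=\pa^2+\tfrac14(1+k^2),\\
B_1&=2\,\pa\,k\,\pa+\tfrac12k''+\tfrac12k(1+k^2),\\
B_3&=\pa\,(24k^3+16k)\,\pa+(18k^2+4)\,k''+30\,k\,k'^2+(1+k^2)(6k^3+4k).
\end{align*}

\begin{lem}
\label{lem:circle}
The curvature $k$ is constant.
\end{lem}

\begin{proof}
(i) \emph{The complex curve.} The lowest homogeneous term of $h$ at $0$ vanishes on $\si$, so $\si$ is algebraic. The stereographic coordinates
$$
z=\frac{\si_1+i\si_2}{1-\si_3},\qquad w=\frac{\si_1-i\si_2}{1-\si_3}
$$
thus extend to non-constant meromorphic functions on a compact Riemann surface. We have
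$$
d\te=\frac{2\sqrt{dz\,dw}}{1+zw},\qquad \pm\,i\,k\,d\te=\frac12\,d\log\frac{dz}{dw}-\frac{w\,dz-z\,dw}{1+zw}.
$$
After passing to a double cover, if necessary, $d\te$ and $k$ are meromorphic. Suppose that $k$ is not constant. Then it has a pole.

Rotations of $\Sp^2$ act on $z$ and $w$ by M\"obius maps, so we may assume that $z$ and $w$ are finite at the pole. Exchanging them if necessary, we may also assume that $dw/dz$ is finite there. The second formula can be written as
$$
\pm\,i\,k\,d\te=d\log g+z\sqrt{dw/dz}\;d\te,\qquad g=\frac{\sqrt{dz/dw}}{1+zw}.
$$
The form $d\log g$ has at most a simple pole, with integer residue, and the coefficient of $d\te$ on the right is bounded. Since $k$ is unbounded, $d\te$ is holomorphic at the pole. Let $s$ be its primitive that vanishes there; it is a positive power of a local parameter. Then
$$
k=\ka\,s^a\,(1+o(1)),\qquad \ka\ne0,\quad -1\le a<0,\qquad\mbox{and } \ \ka^2<0 \ \mbox{ if } a=-1.
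$$

(ii) \emph{A solution near the pole.} The equations \eqref{two} are linear, with meromorphic coefficients. We continue $\be$ to a punctured neighborhood of the pole, along a path that avoids their singular points. There the common solutions form a non-zero finite-dimensional space, invariant under the local monodromy. The first equation has a regular singular point at $s=0$. Hence an eigenvector of the monodromy is a common solution of the form $s^\al(1+o(1))$, with $\al\in\CC$, where the last factor is holomorphic in the local parameter. We insert it in \eqref{two} and compare the leading powers of $s$.

(iii) \emph{The case $-1<a<0$.} The first equation gives
\begin{equation}
\label{indicial}
4\al(\al+a-1)+a(a-1)=0.
\end{equation}
In the second, $B_3$ contributes $O(s^{\al+3a-2})=o(s^{\al+a-4})$. The coefficient of $s^{\al+a-4}$ therefore gives
$$
\al(\al-1)\bigl[4(\al-2)(\al+a-3)+a(a-1)\bigr]=0.
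$$
By \eqref{indicial}, the bracket equals $-8(2\al+a-3)$. So $\al$ is $0$, $1$ or $(3-a)/2$. For these values the left-hand side of \eqref{indicial} is $a(a-1)$, $a(a+3)$ and $a+3$, respectively. None of them is zero.

(iv) \emph{The case $a=-1$.} The first equation gives $4\al(\al-2)+2+\ka^2=0$, that is,
\begin{equation}
\label{indicial2}
(\al-1)^2=\tfrac12-\tfrac14\ka^2>\tfrac12.
\end{equation}
With this relation, the leading terms are
$$
B_0s^\al\simeq(\al-\tfrac12)\,s^{\al-2},\quad B_1s^{\al-2}\simeq-8\ka(\al-2)\,s^{\al-5},\quad B_3s^\al\simeq6\ka^3(9-8\al)\,s^{\al-5}.
$$
The second equation thus gives
$$
3\ka^2(9-8\al)=8(\al-\tfrac12)(\al-2)=4-4\al-2\ka^2,
$$
so that $\al=(4-29\ka^2)/(4-24\ka^2)$. As $\ka^2<0$, we get $1<\al<29/24$. This contradicts \eqref{indicial2}.
\end{proof}

\subsection{The case of a circle}

\begin{proof}[Proof of Proposition \ref{prop:ball}]
By Lemma \ref{lem:circle}, $\si$ runs along a circle of curvature $k\ne0$ and length $L=2\pi/\sqrt{1+k^2}$. The functions $b$ and $\ga$ in \eqref{orders} have period $L$, and \eqref{B} reduces to
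$$
B(\rho)=W(\rho)\,B_0,\qquad W(\rho)=(\cos\rho-k\sin\rho)^{-2},\qquad B_0=\pa^2+(\pi/L)^2.
$$

We first prove that $\ga$ has no zeros. By \eqref{riccati}, $N_{2m}(0)=B_0\,p_m(B_0)$, where $p_m$ is a polynomial with
$$
p_m(0)=4^{-m}\,W^{(2m-1)}(0).
$$
For each $n$, the $n+1$ sequences $(p_{m+r}(0))_{m\ge1}$, $0\le r\le n$, are linearly independent. Otherwise $W(\rho)-W(-\rho)$ would solve a non-trivial linear differential equation with constant coefficients, and would be entire. But it has a pole where $\cot\rho=k$, because $k\ne0$.

We can therefore choose $n+1$ of the equations \eqref{moments} whose determinant is a non-zero polynomial in $B_0$. By Cramer's rule, this operator annihilates $\be_n$. It has constant coefficients, so $b\,|\ga|^{-(\ell+2n+2)/j}$ is bounded on the bounded subsets of $I$, for every $n$. At a finite endpoint of $I$, the function $\ga$ vanishes, while $b$ vanishes at most to finite order; the bound then fails for large $n$. Hence $I=\RR$.

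It follows that $\be=b\,|\ga|^{-(\ell+2)/j}$ is a non-zero analytic function of period $L$. The first equation in \eqref{two} reads
$$
\be''+(\pi/L)^2\,\be=0,
$$
and gives $\be(\te+L)=-\be(\te)$. This contradiction proves that $\Om=B_R$.
\end{proof}

\section{The classification and some examples}
\label{sec:conclusion}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The surfaces in (i) and (ii) are invariant, by uniqueness for \eqref{heat}. In a ball $B_R$, formula \eqref{bessel} holds with $Y_{l,\la}=f_l/i_l(\la R)$. Hence the radius in the direction $\omega$ lies in $Z$ if and only if $f_l(\omega)=0$ for all $l$. In particular, the surfaces in (iii) are invariant.

Conversely, let $\Ga$ be invariant. If $c\not\equiv0$, Theorem \ref{thm:cone} gives (ii). If $c\equiv0$ and $\Ga$ is planar, Theorem \ref{thm:flat} gives (i).

In the remaining case, Lemma \ref{lem:closed} and Proposition \ref{prop:vertex} give a closed family of normals through a point $p\in\Om$, with chords in $Z$. The directions from $p$ to their feet form a closed analytic curve $\si$ on $\Sp^2$. This curve is regular, by Lemma \ref{lem:immersion} applied at points other than $p$. It is not a great circle, since the family is not contained in a plane. By Proposition \ref{prop:ball}, $\Om$ is a ball centered at $p$. The proof of Theorem \ref{thm:cone} (ii) shows that the radii through the points of $\Ga$ lie in $Z$, which gives (iii).
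\end{proof}

Both of the following examples rest on the classical substitution $v=ru$ for radial functions of three variables.

\begin{ex}[Higher dimensions]
\label{ex:four}
Let $N\ge4$ and write $x=(x',x_4,x'')\in\RR^3\times\RR\times\RR^{N-4}$. For small $\eta>0$, let $\Om$ be the component containing $0$ of the set
$$
\bigl\{|x|^2+\eta\,(x_4^3-3x_4|x'|^2)<1\bigr\},\qquad\mbox{and let } \ f=3x_4^2-|x'|^2.
$$
The domain $\Om$ is convex and analytic, and it is not a ball. The solution $u$ is radial in $x'$. Hence $v(r,x_4,x'',t)=r\,u((r,0,0),x_4,x'',t)$ solves \eqref{heat} in the corresponding component of
$$
\bigl\{r^2+x_4^2+|x''|^2+\eta\operatorname{Re}(x_4+ir)^3<1\bigr\}\subset\RR^{N-2},
$$
with boundary values $\operatorname{Im}(x_4+ir)^3$. The reflections in the hyperplanes $r=\pm\sqrt3\,x_4$ preserve this domain and change the sign of the data. So $v$ vanishes on them, and the curved cone $|x'|^2=3x_4^2$ is time-invariant for $u$.

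In $\RR^3$, the analogous reduction in cylindrical coordinates $(r,\phi,x_3)$ would be $u=r^{-1/2}\,v(r,x_3,t)\sin(\phi/2)$, which is not single-valued. This is the change of sign that ends the proof of Proposition \ref{prop:ball}.
\end{ex}

\begin{ex}[A spherical shell]
\label{ex:shell}
Let $\Om=\{1<|x|<3\}\subset\RR^3$, with $f=-1$ on the inner sphere and $f=1/3$ on the outer one. Then $v=ru$ solves the one-dimensional heat equation on $(1,3)$, with boundary values $-1$ and $1$. Hence $u$ vanishes at all times on the sphere $|x|=2$, which is not a cone.
\end{ex}

\appendix

\section{Auxiliary results}
\label{app}

We state here, in the form in which they are used, the results taken from the literature. In the first three statements, $\Om\subset\RR^N$ is a bounded convex domain of class $C^2$ and $u$ solves \eqref{heat}.

\begin{lem}[\cite{Va}; \cite{BMM1}, Theorem 1.1 and Corollary 1.2]
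\label{lem:varadhan}
Let $x\in\Om$. If $f$ is a non-zero constant, then $-4t\log|u(x,t)|\to d(x)^2$ as $t\to0^+$. If $f$ is continuous and changes sign, and the distances $d^\pm$ from $x$ to $\{\pm f>0\}$ are different, then $-4t\log|u(x,t)|\to\min(d^+,d^-)^2$.
\end{lem}

\begin{thm}[\cite{MS}, Theorem 1.1]
\label{thm:MS}
Let $f$ be a non-zero constant, and let $D$ be a domain that satisfies the interior cone condition, with $\ol D\subset\Om$. If $u(\cdot,t)$ is constant on $\pa D$ for every $t>0$, then $\Om$ is a ball.
\end{thm}

\begin{thm}[\cite{BMM2}, Theorem 1.2]
\label{thm:flat}
Let $f$ be continuous and change sign, with $\cS$ dense in $\pa\Om$. If $u$ vanishes at all times on a non-empty open piece of a hyperplane, then $\Om$ is symmetric and $f$ is odd with respect to that hyperplane.
\end{thm}

\begin{lem}[Analytic sets and families of lines]
\label{lem:classical}
The following statements hold.
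\begin{enumerate}[(i)]
\item A two-dimensional real-analytic set can be triangulated, and the sum of its triangles is a locally finite cycle modulo $2$.
\item Lines in $\RR^3$ that are pairwise coplanar lie in one plane or pass through one point of projective space.
\item If an open piece of a non-planar surface in $\RR^3$ carries two distinct fields of straight lines, then the surface lies on a hyperboloid of one sheet or on a hyperbolic paraboloid.
\item If the chords of $\Om\subset\RR^3$ cut by a two-dimensional analytic family of lines lie in a two-dimensional analytic set, then that set contains a planar surface.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), see \cite{Lo} and \cite{BH}. Statement (ii) is elementary, and (iii) is classical (see \cite[Lecture 16]{FT}). For (iv), consider the parametrization of the chords near a point at which it has maximal rank. Its image is a surface with infinitely many lines through each point. The second fundamental form of this surface vanishes.
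\end{proof}

\begin{thebibliography}{BMM2}

\bibitem[Ag]{Ag} M. Agranovsky, \emph{Ruled nodal surfaces of Laplace eigenfunctions and injectivity sets for the spherical mean Radon transform in $\RR^3$}, arXiv:1504.01250.

\bibitem[AQ]{AQ} M. Agranovsky, E. T. Quinto, \emph{Injectivity sets for the Radon transform over circles and complete systems of radial functions}, J. Funct. Anal. 139 (1996), 383--414.

\bibitem[Al]{Al} G. Alessandrini, \emph{Matzoh ball soup: a symmetry result for the heat equation}, J. Analyse Math. 54 (1990), 229--236.

\bibitem[AK]{AK} G. Ambartsoumian, P. Kuchment, \emph{On the injectivity of the circular Radon transform}, Inverse Problems 21 (2005), 473--485.

\bibitem[BMM1]{BMM1} D. Berti, R. Magnanini, M. Marini, \emph{Short-time behavior and invariant surfaces for caloric functions with non-constant boundary values}, arXiv:2607.18784.

\bibitem[BMM2]{BMM2} D. Berti, R. Magnanini, M. Marini, \emph{Time-invariant surfaces for sign-changing caloric functions}, arXiv:2612.19913.

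\bibitem[BH]{BH} A. Borel, A. Haefliger, \emph{La classe d'homologie fondamentale d'un espace analytique}, Bull. Soc. Math. France 89 (1961), 461--513.

\bibitem[BR]{BR} J. Bourgain, Z. Rudnick, \emph{On the nodal sets of toral eigenfunctions}, Invent. Math. 185 (2011), 199--237.

\bibitem[FT]{FT} D. Fuchs, S. Tabachnikov, \emph{Mathematical Omnibus}, Amer. Math. Soc., Providence, 2007.

\bibitem[Kl]{Kl} M. S. Klamkin, \emph{A physical characterization of a sphere (Problem 64-5)}, SIAM Review 6 (1964), 61.

\bibitem[Lo]{Lo} S. \L ojasiewicz, \emph{Triangulation of semi-analytic sets}, Ann. Scuola Norm. Sup. Pisa 18 (1964), 449--474.

\bibitem[MS]{MS} R. Magnanini, S. Sakaguchi, \emph{Matzoh ball soup: heat conductors with a stationary isothermic surface}, Ann. of Math. 156 (2002), 931--946.

\bibitem[MW]{MW} D. Mangoubi, A. Weller Weiser, \emph{Harmonic functions vanishing on a cone}, arXiv:1703.09905.

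\bibitem[Va]{Va} S. R. S. Varadhan, \emph{On the behavior of the fundamental solution of the heat equation with variable coefficients}, Comm. Pure Appl. Math. 20 (1967), 431--455.

\end{thebibliography}

\end{document}
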